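\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\we}{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}

\title{The transversal resonance varieties that come from vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aprodu and Spiridon asked which resonance varieties come from vector bundles, and whether those of generic linear sections of $\gr_2(\CC^n)$ do. They gave a positive answer in five cases, all with $n\le 6$. We answer the first question for every transversal section, and the second for every $n$: besides the empty set and the whole space, their five cases are the only generic ones. The main step is that an integral, positive-dimensional linear section of the expected dimension has a finite orthogonal section, unless it is a conic or a quintic curve of arithmetic genus one. For zero-dimensional transversal sections with $n\ge 6$, the bundle comes from a unique curve, whose genus and degree we bound sharply. We also exhibit a resonance variety made of fourteen disjoint lines in $\p^5$ that comes from no vector bundle.
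\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n\ge 4$, and let $K\subseteq\we V$ be a subspace of dimension $m$. It determines two linear sections of Grassmannians,
\[
\G_K:=\gr_2(V^\vee)\cap\p K^\perp\qquad\text{and}\qquad X_K:=\gr_2(V)\cap\p K .
\]
The lines parametrized by $\G_K$ sweep out the \emph{resonance variety} $\R(V,K)\subseteq\p V^\vee$ of Papadima and Suciu \cite{PS}.

A vector bundle $E$ on a smooth projective variety gives such a pair: take $V^\vee=H^0(E)$, and let $K^\perp$ be the kernel of $d_2:\we H^0(E)\to H^0(\we E)$. We call the pairs obtained in this way \emph{realizable}, and write $\R(E)$ and $\G(E)$ for $\R(V,K)$ and $\G_K$. These loci were introduced in \cite{AFRW}, \cite{AFRS}, and were studied further in \cite{AS} and, on elliptic curves, in \cite{Sp}. Aprodu and Spiridon \cite{AS} raised two questions.

\begin{ques}\label{q1}
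When is $\R(V,K)$, as a subset of $\p V^\vee$, the resonance of a vector bundle? More strongly, when is $(V,K)$ realizable?
\end{ques}

\begin{ques}\label{q2}
Is this the case for a general $K$?
\end{ques}

They answered Question \ref{q2} positively for
\begin{equation}\label{eq:five}
(n,m)\in\{(4,3),\ (4,4),\ (5,5),\ (5,6),\ (6,8)\},
\end{equation}
the last case being that of Mukai's curves of genus $8$ \cite{Mu}. They left open whether these cases are typical. They also called $E$ \emph{transversal} when the intersection $\G(E)$ is transversal, and proved that $\R(E)$ is then smooth provided all saturated subpencils of $E$ have the same number of sections \cite[Theorem 5.5]{AS}.

\medskip

Our main result, Theorem \ref{thm:main}, answers both forms of Question \ref{q1} for all transversal sections. If such a section has a non-empty resonance, different from $\p V^\vee$, that comes from a vector bundle, then this resonance is a smooth quadric surface, an elliptic quintic scroll, or a finite disjoint union of lines. In the last case, for $n\ge6$, it comes from a bundle exactly when $X_K$ contains a spanning curve on whose normalization the universal bundle has $n$ sections. This curve is unique, and its geometric genus lies in the sharp range $n-3\le g\le 2n-4$. There is no restriction on the rank of the bundle or on the underlying variety.

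It follows that the extra hypothesis in \cite[Theorem 5.5]{AS} always holds (Corollary \ref{cor:transversal}). It also follows that \eqref{eq:five} is the complete list of non-trivial positive cases of Question \ref{q2} (Theorem \ref{thm:generic}).

\medskip

The paper is organized as follows. Section \ref{sec:prelim} collects relations between $\G_K$ and $X_K$. In Section \ref{sec:bundles} we show that every realizable pair comes from a rank-two bundle on a curve. This gives a criterion for an arbitrary $K$, although we do not classify the realizable pairs in that generality.

Section \ref{sec:integral} contains the key result, Theorem \ref{thm:integral}, which does not need transversality. If $\G_K$ is integral of the expected dimension $2n-4-m\ge1$, then $X_K$ is finite unless $(n,m)$ is $(4,3)$ or $(5,5)$. This explains the reducibility of $\G(E)$ found on the projective line in \cite[Proposition 4.10]{AS}, whenever that locus is reduced of the expected dimension. Section \ref{sec:transversal} proves the main theorem.

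Section \ref{sec:generic} treats general sections and $\gr_2(\CC^6)$. Example \ref{ex:hexagon} gives fourteen disjoint lines in $\p^5$ that form a resonance variety, but not the resonance of a vector bundle. So \cite[Theorem 7.14 and Corollary 7.15]{AS}, which hold for a general $K$, fail for some special $K$. We do not use those two statements.

\medskip

We work over $\CC$, with the following conventions.
\begin{itemize}
\item[-] The base of a vector bundle is connected, and $\G_K$ and $X_K$ are scheme-theoretic intersections.
\item[-] We put $W:=V^\vee$, $\G:=\gr_2(W)$ and $\G^\perp:=\gr_2(V)$. The universal subbundle on $\G$ is $\cU$, and $W\otimes\cO\to\cQ$ is the universal rank-two quotient on $\G^\perp$.
\item[-] The \emph{expected dimension} of $\G_K$ is $d:=2n-4-m$.
\item[-] The degree of $\G$ is $N_n=\frac1{n-1}\binom{2n-4}{n-2}$, so that $N_n/N_{n-1}=(4n-10)/(n-1)$.
\end{itemize}

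\section{Preliminaries}\label{sec:prelim}

\subsection{The two linear sections}
Let $V'\subsetneq V$ have dimension $r\ge1$. The Schubert variety
\[
S(V'):=\{\Lambda\in\G:\ \Lambda\cap V'^\perp\ne0\}
\]
has codimension $r-1$, and its space of linear equations is $\we V'$.

Schubert varieties, including $\G$, are arithmetically Cohen--Macaulay \cite{Ho}. So is a non-empty subscheme $Y$ cut out in codimension $k$ on a Schubert variety $S$ by $k$ linear forms. Hence $Y$ is connected if $\dim Y\ge1$, and $H^1(\cO_Y)=0$ if $\dim Y\ge2$. Moreover:
\begin{itemize}
\item[$(*)$] If $Y$ is generically reduced, then it is reduced, and the linear forms vanishing on it are spanned by the $k$ given forms and the linear equations of $S$.
\end{itemize}

For $0\ne a\in W$, put
\[
W_a:=\{b\in W:\ a\wedge b\in K^\perp\},\qquad K_a:=K\cap\we a^\perp .
\]
These are the two kernels of the pairing $(\omega,b)\mapsto\omega(a,b)$ on $K\times W$. Therefore
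\begin{equation}\label{eq:Ka}
\dim K_a=m-n+\dim W_a .
\end{equation}
The zero scheme of $a$, viewed as a section of $\cQ$ on $X_K$, is $Z(a)=\G^\perp\cap\p K_a$.

Let $\Xi=\{([a],\Lambda): a\in\Lambda\in\G_K\}$. This is a $\p^1$-bundle over $\G_K$. It maps onto $\R(V,K)$, with fiber $\p(W_a/\CC a)$ over $[a]$. Thus $\R(V,K)$ is the locus where the map $T_{\p W}(-2)\to K^\vee\otimes\cO$ is not injective, a description that is classical in line geometry (see \cite{BCV}). The bound on the codimension of a degeneracy locus gives
\begin{equation}\label{eq:dimR}
\dim\R(V,K)\ge d+1\qquad\text{if }\ \emptyset\ne\R(V,K)\ne\p W .
\end{equation}

\begin{lem}\label{lem:smooth}
The intersection $\G_K$ is transversal at $\Lambda$ if and only if $K\cap\we\Lambda^\perp=0$. In that case $\Lambda$ generates a line bundle $L_\Lambda\subset\cQ|_{X_K}$ with locally free quotient, and defines a morphism $\pi_\Lambda:X_K\to\p\Lambda$ whose fiber over $[a]$ is $Z(a)$.
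\end{lem}

\begin{proof}
The affine tangent space of $\G$ at $\Lambda$ is $\Lambda\wedge W$, whose orthogonal is $\we\Lambda^\perp$. This gives the first claim. The map $\Lambda\otimes\cO_{X_K}\to\cQ|_{X_K}$ has zero determinant, and it vanishes exactly at the points of $X_K$ lying in $\p(\we\Lambda^\perp)$. So under the stated condition it has constant rank one.
\end{proof}

\begin{lem}\label{lem:sub}
Assume that $\G_K$ has the expected dimension $d\ge0$. Let $V'\subsetneq V$ have dimension $r\ge1$.
\begin{itemize}
\item[(a)] We have $\dim(K\cap\we V')\le r-1$.
\item[(b)] If $\G_K$ is integral, then $\G_{K'}$ is integral of the expected dimension for every $K'\subseteq K$. Moreover, $\dim(K\cap\we V')\le r-2$ when $r\ge3$.
\end{itemize}
\end{lem}

\begin{proof}
Let $K'\subseteq K$, and let $Y$ be a component of $\G_{K'}$. Then
\[
d\ge\dim (Y\cap\G_K)\ge\dim Y-\dim (K/K')\ge d .
\]
So $\G_{K'}$ has pure codimension $\dim K'$ in $\G$. For $K'=K\cap\we V'$ it contains $S(V')$, which proves (a).

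If $\G_K$ is integral, every such $Y$ contains it. Since $\G_{K'}$ is smooth at a general point of $\G_K$, it is irreducible and generically reduced, hence integral. Finally, suppose that $K'=K\cap\we V'$ has dimension $r-1$. Then $\G_{K'}=S(V')$, and $(*)$ gives $K'=\we V'$. This forces $r\le2$.
\end{proof}

\subsection{Dependent subschemes}
A finite subscheme $Z\subset\G^\perp$ is \emph{independent} if $\we W\to H^0(\cO_Z(1))$ is surjective. Let $V_Z\subseteq V$ be the orthogonal of the kernel of $W\to H^0(\cQ|_Z)$. It is the smallest subspace with $Z\subset\gr_2(V_Z)$.

\begin{lem}\label{lem:circuit}
Let $Z\subset X_K$ be a minimal dependent finite subscheme, of length $j$. Then $j\ge3$, $\dim V_Z\le j$, and $\dim(K\cap\we V_Z)\ge j-1$.
\end{lem}

\begin{proof}
Subschemes of length at most two are independent. By minimality, the span of $Z$ is a $(j-1)$-dimensional subspace of $K\cap\we V_Z$.

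Put $A=H^0(\cO_Z)$ and trivialize $\cQ|_Z$. There is a non-zero functional $\lambda$ on $A$ that vanishes on the image of $\we W$. By minimality, $\ker\lambda$ contains no non-zero ideal. Hence $\lambda\circ\det$ is a non-degenerate skew form on the $2j$-dimensional space $A^2$. The image of $W$ in $A^2$ is isotropic, so its dimension $\dim V_Z$ is at most $j$.
\end{proof}

\subsection{A degree formula}
The next computation is close to that of the class of the resonance divisor in \cite{AFRW}.

\begin{lem}\label{lem:average}
Assume that $\G_K$ is transversal and $d=0$. For every reduced curve $C\subset X_K$,
\[
\sum_{\Lambda\in\G_K}\deg (L_\Lambda|_C)=N_{n-1}\deg C .
\]
Equivalently, the average of these degrees is $\frac{n-1}{4n-10}\deg C$.
\end{lem}

\begin{proof}
We may assume that $C$ is integral. Let $B$ be its normalization. Put $\delta=\deg C$, $H=\det\cQ|_B$ and $h=c_1(H)$. A general $s\in W$ has no zeros on $B$ and is not a section of any $L_\Lambda|_B$. Consider the bundles
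\[
\mathcal H=\ker\bigl(W\otimes\cO_B\xrightarrow{\,s\wedge\,}H\bigr),\qquad \mathcal N=\ker\bigl(K^\vee\otimes\cO_B\to H\bigr),
\]
of ranks $n-1$ and $2n-5$. The Grassmann bundle $G=\gr_2(\mathcal H)\subset B\times\G$ has dimension $2n-5$ and class $c_2(\cU^\vee\otimes H)=\sigma_{1,1}+h\sigma_1$.

On $G$, the map $\we\cU\to K^\vee\otimes\cO$ takes values in $\mathcal N$. Its zero scheme is $G\cap(B\times\G_K)$. This is the disjoint union, over $\Lambda\in\G_K$, of the zero schemes of the non-zero maps $s\wedge:L_\Lambda|_B\to H$. Therefore
\[
\sum_\Lambda\bigl(\delta-\deg L_\Lambda|_B\bigr)=(\sigma_{1,1}+h\sigma_1)(\sigma_1^{2n-5}-h\sigma_1^{2n-6})=\delta\,(N_n-N_{n-1}).
\]
The sum has $N_n$ terms, so the formula follows.
\end{proof}

\section{Resonance of vector bundles}\label{sec:bundles}

We use the following part of \cite[Theorem 6.4]{AS}.

\begin{thm}[Aprodu--Spiridon]\label{thm:AS}
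If $X_K$ is transversal and positive-dimensional, then $W\to H^0(X_K,\cQ)$ is an isomorphism and $\cQ|_{X_K}$ realizes $(V,K)$.
\end{thm}

In the other direction, every realization can be found inside $X_K$.

\begin{prop}\label{prop:curve}
A pair $(V,K)$ with $K\ne0$ is realizable if and only if $X_K$ contains an integral curve $C$ that spans $\p K$ and whose normalization $\widetilde C$ satisfies $W\xrightarrow{\sim}H^0(\widetilde C,\cQ)$. The pair is then realized by $\cQ|_{\widetilde C}$.
\end{prop}

\begin{proof}
For such a curve, the kernel of $d_2$ consists of the linear forms vanishing on $C$, so it equals $K^\perp$.

Conversely, let $E$ on $Y$ realize $(V,K)$. Since $K\neq0$, the sections of $E$ generate a subsheaf of rank $r\ge2$. We modify $(Y,E)$ in three steps, none of which changes the pair.

First, pull back to a smooth birational model on which the rational map $Y\dashrightarrow\gr_r(V)$ is a morphism. Let $F$ be the image of $W\otimes\cO_Y\to E$. Both $F$ and the pullback of the universal quotient are torsion-free quotients of $W\otimes\cO_Y$, and they agree generically. So they are equal, and $F$ is locally free. We have $H^0(F)=W$ and $\we F\subseteq\we E$. Replace $E$ by $F$.

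Second, let $p:Y'\to Y$ be the Grassmann bundle of rank-two quotients of $E$, with universal quotient $E'$. Then $p_*E'=E$ and $p_*\we E'=\we E$. Replace $(Y,E)$ by $(Y',E')$.

Third, as long as $\dim Y\ge2$, restrict to a smooth connected divisor $D$ so ample that
\[
H^0(E(-D))=H^1(E(-D))=H^0((\det E)(-D))=0 .
\]

We end with a globally generated rank-two bundle on a smooth curve $B$. The map $B\to\G^\perp$ is not constant, because $n>2$, and its image $C$ spans $\p K$. Finally, the composition $W\to H^0(\widetilde C,\cQ)\hookrightarrow H^0(B,E)=W$ is the identity.
\end{proof}

\section{Integral linear sections}\label{sec:integral}

\begin{thm}\label{thm:integral}
Assume that $\G_K$ is integral of the expected dimension $d\ge1$. Then $X_K$ is finite (possibly empty), unless $(n,m)=(4,3)$ or $(5,5)$. In particular, outside these two cases $(V,K)$ is realizable only if $K=0$.
\end{thm}

The proof studies the sections of $\cQ$ with the largest number of zeros on a curve in $X_K$. That curve may be singular, so we work with its Hilbert schemes $C^{[j]}$. If $C$ is an integral projective curve with planar singularities, then $C^{[j]}$ is irreducible of dimension $j$ \cite{AIK}, \cite{BGS}. For a bundle $F$ on $C$, let $F^{[j]}$ be the bundle on $C^{[j]}$ with fiber $H^0(F|_Z)$ at $Z$.

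\begin{lem}\label{lem:chern}
Let $C$ be an integral projective curve of arithmetic genus $g$ with planar singularities, and let $e\ge1$. Let $F$ be a rank-two bundle on $C$ of degree $2e+g-2$. Suppose that $M\subseteq H^0(F)$ has dimension $e+1$ and that no non-zero section in $M$ vanishes on a subscheme of length $e$. Then $g<e$.
\end{lem}

\begin{proof}
By hypothesis, $M\otimes\cO$ is a subbundle of $F^{[e]}$, with quotient of rank $e-1$. So $c_e(F^{[e]})=0$.

Suppose first that $C$ is smooth. Let $x$ and $\theta$ be the usual classes on $C^{[e]}$. For a line bundle $A$ we have, by \cite[Chapter VIII, \S\S2--3]{ACGH},
\[
c(A^{[e]})=(1-x)^{e+g-1-\deg A}\exp\Bigl(\frac{\theta}{1-x}\Bigr),\qquad \frac{x^{e-k}\theta^k}{k!}=\binom gk .
\]
Since $F$ is an extension of line bundles, $c(F^{[e]})=(1-x)^g\exp(2\theta/(1-x))$. The degree of $c_e(F^{[e]})$ is therefore the coefficient of $x^e$ in
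\[
\sum_k\binom gk(2x)^k(1-x)^{g-k}=(1+x)^g,
\]
which is $\binom ge$. This computation uses only the rank and degree of $F$.

In general, $C$ is a reduced local complete intersection curve, so it has a projective smoothing over $\CC[[t]]$ \cite[\S29]{Ha}. The bundle $F$ extends to the smoothing, because $H^2(\mathcal End\,F)=0$. In the relative Hilbert scheme, the closure of the generic fiber is flat. Its special fiber is an $e$-cycle on $C^{[e]}$, on which $c_e(F^{[e]})$ has degree $\binom ge$. Hence $\binom ge=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Let $C\subset X_K$ be an integral curve, of degree $\delta$ and arithmetic genus $g$. We must show that $d=1$ and $n\le5$. By Lemma \ref{lem:sub}(b), replacing $K$ by the span of $C$ preserves the hypothesis, and it does not decrease $d$. So we may assume that $C$ spans $\p K$.

\smallskip
\emph{Step 1. For every $a\ne0$, the scheme $Z(a)$ is finite and independent, and}
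\begin{equation}\label{eq:length}
\operatorname{length}Z(a)\le\dim K_a\le n-3 .
\end{equation}
Suppose that $Z(a)$ contains a minimal dependent finite subscheme $Z$. Then $V_Z\subseteq a^\perp$ is a proper subspace of $V$. Lemma \ref{lem:circuit} gives $\dim V_Z\ge3$ and $\dim(K\cap\we V_Z)\ge\dim V_Z-1$, which contradicts Lemma \ref{lem:sub}(b). So all finite subschemes of $Z(a)\subset\p K_a$ are independent. This proves finiteness and the first inequality. The second is Lemma \ref{lem:sub}(b) for $V'=a^\perp$.

\smallskip
\emph{Step 2. The curve $C$ has planar singularities.}
For $x\in C$, let $M_x\subset W$ be the $(n-2)$-dimensional space of sections vanishing at $x$. By Lemma \ref{lem:smooth}, $\G_K\cap\gr_2(M_x)$ lies in the singular locus of $\G_K$, so it has dimension at most $d-1$. Hence the image of $\we M_x$ in $K^\vee$ has dimension at least
\[
2(n-4)-(d-1)=m-3 .
\]
These linear forms on $\p K=\p^{m-1}$ vanish to second order at $x$ on $C$. So $\dim T_xC\le2$.

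\smallskip
\emph{Step 3. We have $d=1$, and $Z(a)\cap C$ has length $n-3$ for every $[a]\in\R(V,K)$.}
Let $j$ be the maximal length of $Z(a)\cap C$ for $a\neq 0$, so that $1\le j\le n-3$. The locus
\[
\{([a],Z)\in\p W\times C^{[j]}:\ a|_Z=0\}
\]
is the zero set of a section of a bundle of rank $2j$. Let $\Sigma$ be one of its irreducible components. By maximality of $j$, it maps injectively to $\p W$. Its image $P$ therefore has dimension
\[
p\ge n-1-j\ge2 .
\]

We claim that $\dim W_a\ge p$ for all $[a]\in P$. Over the smooth locus $C^\circ$ of $C$, the universal subscheme is a Cartier divisor in $C^\circ\times\Sigma$. Dividing the tautological section by its equation gives a section with no zeros, again by maximality of $j$. We obtain an algebraic family of morphisms
\[
\psi_x:\Sigma\longrightarrow\p(\cQ_x)\cong\p^1\qquad(x\in C^\circ),
\]
with $\psi_x([a])=[a(x)]$ whenever $a(x)\ne0$. The degree of $\psi_x$ on a given complete curve in $\Sigma$ does not depend on $x$. So all the $\psi_x$ contract the same curves. Hence through each $[a]$ there is an irreducible subvariety $T\subseteq\Sigma$ of dimension at least $p-1$ on which every $\psi_x$ is constant. For $[b]\in T$, the linear form $a\wedge b$ vanishes on $C$, hence on $\p K$. So $T$ maps into $\p W_a$, which proves the claim.

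Let $c=\dim W_a$ for a general $[a]\in P$. Then $c\ge p\ge2$, so $P\subseteq\R(V,K)$. By \eqref{eq:Ka} and \eqref{eq:length}, we also have $c\ge j-m+n$. The preimage of $P$ in $\Xi$ thus has dimension at least
\[
p+c-2\ \ge\ (n-1-j)+(j-m+n)-2\ =\ d+1\ =\ \dim\Xi .
\]
Since $\Xi$ is irreducible, $P=\R(V,K)$ and equality holds throughout. In particular $p=n-1-j<n-1$, so \eqref{eq:dimR} gives $p\ge d+1=p+c-2$. Therefore $c=p=2$, $d=1$ and $j=n-3$.

\smallskip
\emph{Step 4. We have $\delta\le3n-10$.}
Put $e=n-3$, so that $m=2e+1$. Let $\Lambda$ be a smooth point of $\G_K$. By Step 3, the map $\pi=\pi_\Lambda|_C:C\to\p\Lambda$ is finite and flat of degree $e$. Consider the complex of bundles on $\p\Lambda$
\[
0\longrightarrow(W/\Lambda)\otimes\cO(-1)\xrightarrow{\ \wedge\ }K^\vee\otimes\cO\longrightarrow\pi_*\cO_C(1)\longrightarrow0 .
\]
By \eqref{eq:Ka} and \eqref{eq:length}, $W_a=\Lambda$ for all $[a]\in\p\Lambda$, so the first map is injective on every fiber. The second map is surjective by Step 1. The ranks are $e+1$, $2e+1$ and $e$, so the complex is exact. Hence $\chi(\cO_C(1))=2e+1$, that is,
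\[
\delta=2e+g .
\]
Now take a smooth point $x\in C$, and apply Lemma \ref{lem:chern} to $F=\cQ|_C(-x)$ and $M=M_x$. Its hypothesis holds by \eqref{eq:length}. We obtain $g\le e-1$, and so $\delta\le3e-1=3n-10$.

\smallskip
\emph{Step 5. Conclusion.}
Add a general element of $\we V$ to $K$. The corresponding hyperplane cuts the curve $\G_K$ transversally, at smooth points. At each of these points $\deg L_\Lambda|_C=n-3$. Lemma \ref{lem:average} and Step 4 give
\[
\frac{(n-3)(4n-10)}{n-1}=\delta\le3n-10 .
\]
This is equivalent to $(n-4)(n-5)\le0$. The last assertion of the theorem follows from Proposition \ref{prop:curve}.
\end{proof}

\begin{rem}
None of the hypotheses can be dropped from the finiteness statement. For every $n\ge6$, the scheme $X_K$ is infinite in the following three cases, where $e_1,\dots,e_n$ is a basis of $V$.
\begin{itemize}
\item[-] For $K=\we\langle e_1,e_2,e_3\rangle$, the section $\G_K$ is integral, but of dimension $d+1$.
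\item[-] For $K=\langle e_1\wedge e_2,e_1\wedge e_3\rangle$, it is reduced of dimension $d$, but reducible.
\item[-] Let $K$ be spanned by the forms $\sum_{i<j,\ i+j=k}e_i\wedge e_j$ for $3\le k\le2n-3$. Then $d=1$, and the echelon form shows that $\G_K$ is a multiple line.
\end{itemize}
\end{rem}

\section{Transversal vector bundles}\label{sec:transversal}

\subsection{Sections of positive dimension}
A transversal section with $d\ge1$ is smooth and connected, hence integral. This has two immediate consequences.

\begin{cor}\label{cor:transversal}
Let $E$ be a transversal vector bundle with $d_2\ne0$. Then $\G(E)$ is finite, a smooth conic, or an elliptic normal quintic. In particular, every saturated subpencil of $E$ has exactly two independent sections.
\end{cor}

\begin{proof}
The first claim follows from Theorem \ref{thm:integral}. A sub-line bundle with three independent sections would give a plane in $\G(E)$.
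\end{proof}

\begin{cor}\label{cor:dim}
Let $n\ge6$ and $m\ge2n-5$. If $\G_K$ is transversal, or empty, then $\dim X_K\le m-2n+5$.
\end{cor}

\begin{proof}
Let $K'\subseteq K$ be general of dimension $2n-5$. Then $\G_{K'}$ is transversal along $\G_K$ by hypothesis, and elsewhere by Bertini's theorem. So $X_K\cap\p K'$ is finite.
\end{proof}

Different subspaces can have the same resonance. The set-theoretic form of Question \ref{q1} therefore needs a further argument, based on the multiplication maps of \cite[Section 4]{AS}.

\begin{prop}\label{prop:set}
Assume that $\G_K$ is transversal, $d\ge1$ and $\R(V,K)\ne\p W$. If $\R(V,K)$ is the resonance of a vector bundle, then $(n,m)=(4,3)$ or $(5,5)$.
\end{prop}

\begin{proof}
Write $\R=\R(V,K)=\R(V,K')$ with $(V,K')$ realizable. Then $K'\ne0$. By Proposition \ref{prop:curve}, $(V,K')$ is realized by a rank-two bundle $E$ on a smooth curve $B$, and $X_{K'}$ is infinite. If $\G_K\subseteq\G_{K'}$, then $K'\subseteq K$ by $(*)$, and Theorem \ref{thm:integral} applies.

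Otherwise, $\Lambda\otimes\cO_B\to E$ is injective for a general $\Lambda\in\G_K$. Let $D_\Lambda$ be the divisor of common zeros of the sections in $\Lambda$. A section in $\Lambda$ can vanish only at the finitely many points where this map degenerates. So a general $a\in\Lambda$ has zero divisor exactly $D_\Lambda$. Put
\[
L=\cO_B(D_\Lambda),\qquad A=H^0(L),\qquad A'=H^0(E\otimes L^{-1}).
\]
Since $[a]\in\R(E)$, we have $\dim A\ge2$. Multiplication therefore defines a finite morphism
\[
\theta:\p A\times\p A'\longrightarrow\R .
\]
Moreover, $\Lambda=\alpha\cdot\Lambda'$ for some $\alpha\in A$ and some two-dimensional $\Lambda'\subseteq A'$.

Suppose that $d=1$. The map $A\otimes\Lambda'\to W$ is injective, so $\R$ contains a smooth quadric surface. As $\R$ is irreducible of dimension at most two, it equals this quadric. Then $\G_K$ is one of the two rulings, so $N_n=2$ and $n=4$.

Suppose that $d\ge2$. Then $H^1(\cO_{\G_K})=0$, so the rational map $\Lambda\mapsto L\in\Pic(B)$ is constant. Thus a general point of $\R$ has its zero divisor in $|L|$, and $\theta$ is birational. So $\theta$ is the normalization of $\R$. Since $\Xi$ is smooth, the map $\Xi\to\R$ lifts to a surjection $\Xi\to\p A\times\p A'$. Pulling back sections of $\cO(1)$ gives
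\[
V\longrightarrow A^\vee\otimes A'^\vee\hookrightarrow H^0(\Xi,\cO(1))=H^0(\G_K,\cU^\vee).
\]
The composition is an isomorphism, by Theorem \ref{thm:AS} applied to $(W,K^\perp)$. Hence $W=A\otimes A'$.

Choose independent $u_1,u_2\in A^\vee$. For every $v\in A'^\vee$, the form $(u_1\otimes v)\wedge(u_2\otimes v)$ vanishes on all planes $\alpha\otimes\Lambda'$, and so on $\G_K$. By $(*)$, it belongs to $K$. Since $\dim A'\ge2$, the scheme $X_K$ is infinite. This contradicts Theorem \ref{thm:integral}.
\end{proof}

\subsection{Finite sections}
In this subsection $\G_K$ is transversal and $d=0$. It consists of $N_n$ points. The corresponding lines are disjoint, because two incident lines would give a line in $\G_K$.

\begin{lem}\label{lem:finite}
If $\R(V,K')=\R(V,K)$, then $K'=K$.
\end{lem}

\begin{proof}
The resonance is a finite union of lines, so $\G_{K'}$ and $\G_K$ have the same points. Then $K'\subseteq K$ by $(*)$. Also $\dim K'\ge2n-4$, because $\G_{K'}$ is finite.
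\end{proof}

\begin{prop}\label{prop:degree}
If $n\ge6$, then $\dim X_K\le1$, and the union of the integral curves in $X_K$ has degree at most $4n-10$.
\end{prop}

\begin{proof}
The first claim is Corollary \ref{cor:dim}. Fix $\Lambda\in\G_K$. The scheme $Z(a)$ is then finite for a general $a\in\Lambda$. By Lemma \ref{lem:average}, it suffices to show that it has at most $n-1$ points.

\smallskip
\emph{Step 1. For a general $a\in\Lambda$, any set of at most $n-2$ points of $Z(a)$ is independent.}
Suppose not. Then there is $j\le n-2$ such that, for infinitely many $[a]\in\p\Lambda$, the scheme $Z(a)$ is finite and contains a minimal dependent set $Z_a$ of $j$ points. Since $Z(a)$ is finite and cut out by quadrics, it has no three collinear points. So $j\ge4$.

Put $V_a=V_{Z_a}\subseteq a^\perp$. Lemmas \ref{lem:circuit} and \ref{lem:sub}(a) give
\[
\dim V_a=j,\qquad\dim(K\cap\we V_a)=j-1 .
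\]
The spaces $V_a$ are pairwise distinct, because $K\cap\we\Lambda^\perp=0$.

The scheme $S(V_a)\cap\p K^\perp$ is contained in $\G_K$, so it is finite and reduced. It is cut out on $S(V_a)$ by $2n-3-j=\dim S(V_a)$ linear forms. By $(*)$, its space of linear equations is $K+\we V_a$. Since $\G_K$ has only finitely many subsets, we may assume that
\[
\widetilde K:=K+\we V_a
\]
is the same for all our $a$. Note that $K$ has codimension $\binom j2-(j-1)$ in $\widetilde K$.

Take two of the spaces $V_a$, say $V_1$ and $V_2$, and put $i=\dim(V_1\cap V_2)<j$. Let $V_1\cap V_2\subseteq T\subseteq V_2$ with $\dim T=i+t$. Since $\we V_1+\we T\subseteq\widetilde K$, we get
\[
\dim\bigl(K\cap\we(V_1+T)\bigr)\ge j-1+it+\binom t2 .
\]
If $j+t<n$, Lemma \ref{lem:sub}(a) then yields $it+\binom t2\le t$. Using $n\ge 2j-i$ and $4\le j\le n-2$, we reach a contradiction by choosing
\begin{itemize}
\item[-] $t=1$ if $i\ge2$;
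\item[-] $t=2$ if $i=1$;
\item[-] $t=4$ if $i=0$ and $(j,n)\ne(4,8)$.
\end{itemize}
In the remaining case, $(j,n)=(4,8)$ and the $V_a$ are pairwise complementary. Three of them can be written as $\CC^4\otimes\ell$, for three lines $\ell\subset\CC^2$, in $V=\CC^4\otimes\CC^2$. Their exterior squares span $\we\CC^4\otimes\operatorname{Sym}^2\CC^2$, which has dimension $18$. But $\dim\widetilde K=15$, a contradiction.

\smallskip
\emph{Step 2. For such an $a$, the scheme $Z(a)$ has at most $n-1$ points.}
As in Castelnuovo's lemma, too many points will produce a rational curve. Suppose that $Z(a)$ contains $n$ points $x_i=[\omega_i]$. We have $\dim K_a\le n-2$ by Lemma \ref{lem:sub}(a). By Step 1, the relations among the $\omega_i$ therefore form a two-dimensional space, and a non-zero relation has at most one zero coefficient. After rescaling the $\omega_i$, a basis of relations is
\[
\sum_i\omega_i=0,\qquad\sum_it_i\omega_i=0,
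\]
with distinct $t_1,\dots,t_n$.

Give $F=\bigoplus_i\cQ_{x_i}$ the symplectic form $\langle\ ,\ \rangle=\bigoplus_i\omega_i$, and let $\tau$ act on $\cQ_{x_i}$ as multiplication by $t_i$. The image $W'$ of $W$ in $F$ has dimension $n-1$: indeed $a$ maps to zero, and Lemma \ref{lem:sub}(a) rules out a smaller dimension. The two relations say that $W'+\tau W'$ lies in the symplectic orthogonal of $W'$, which has dimension $n+1$. So, for $t\notin\{t_1,\dots,t_n\}$,
\[
\dim\bigl(W'\cap(t-\tau)W'\bigr)\ge n-3 .
\]
Now consider
\[
\omega(t)=\sum_i\frac{\omega_i}{t-t_i}\in K_a .
\]
On $W'$ this is the form $\langle(t-\tau)^{-1}u,v\rangle$. Its radical contains $W'\cap(t-\tau)W'$, so it has rank at most two.

Finally, $\omega(t)$ and $\omega(t')$ are independent for $t\ne t'$. Otherwise there would be an equation
\[
\frac{\lambda}{t-z}+\frac{\lambda'}{t'-z}=\mu+\mu'z,\qquad(\lambda,\lambda')\ne(0,0),
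\]
with the $n$ solutions $z=t_i$, whereas such an equation has at most three. So the $[\omega(t)]$ are infinitely many points of $Z(a)$, a contradiction.
\end{proof}

Next we construct transversal bundles on curves of small genus. For related results on subpencils of general bundles, see \cite[Section 6]{AFRS}.

\begin{prop}\label{prop:existence}
Let $B$ be a Petri general curve of genus $g\ge2$. A general stable rank-two bundle $E$ of degree $3g+1$ on $B$ is transversal, with $n=g+3$ and $m=2n-4$.
\end{prop}

\begin{proof}
A general $E$ has $h^1(E)=0$, so $h^0(E)=g+3=n$. Also $h^0(\det E)=2n-4$.

Each $\Lambda\in\G(E)$ generates a line bundle $L$, of degree $e$ say. Its saturation is $L(D)$ for an effective divisor $D$ of some degree $k$. Count parameters for the pencil $(L,\Lambda)$, the divisor $D$, the quotient $E/L(D)$ and the extension class. The total is
\[
(2e-g-2)+k+g+(4g-1-2e-2k)=4g-3-k .
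\]
The moduli space has dimension $4g-3$. So for a general $E$ we have $D=0$ for every $\Lambda\in\G(E)$.

Consider now the smooth space of all pairs $(E,\Lambda)$ with $h^1(E)=0$ and $\Lambda\in\gr_2(H^0(E))$, working \'etale locally on the moduli space. The determinant of $\Lambda\otimes\cO_B\to E$ is a section of a bundle with fiber $H^0(\det E)$. We claim that its derivative is surjective at each zero with $D=0$.

First-order deformations of $\Lambda\otimes\cO_B\to E$ are given by $\mathbb H^1$ of the complex $\mathcal End\,E\to\Lambda^\vee\otimes E$. The cokernel of this complex is $L\otimes E$. Since $B$ is a curve, $\mathbb H^1$ surjects onto $H^0(L\otimes E)$. The derivative of the determinant is induced by a surjection $L\otimes E\to\det E$, whose kernel is $L^2$. By the Petri condition and the base-point-free pencil trick, $H^1(L^2)=0$. This proves the claim.

By generic smoothness, for a general $E$ the $2n-4$ components of the determinant cut out a finite reduced subscheme of $\G$. So they are independent and $E$ is transversal.
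\end{proof}

\subsection{The classification}
We can now prove the main result.

\begin{thm}\label{thm:main}
Assume that $\G_K$ is transversal and that $\emptyset\ne\R(V,K)\ne\p V^\vee$. The following are equivalent.
\begin{itemize}
\item[(a)] $\R(V,K)$ is the resonance of a vector bundle.
\item[(b)] $(V,K)$ is realized by a rank-two bundle on a smooth curve.
\item[(c)] One of the following holds:
\begin{itemize}
\item[(i)] $(n,m)=(4,3)$ or $(5,5)$, and $\R(V,K)$ is a smooth quadric surface or an elliptic quintic scroll, respectively;
\item[(ii)] $(n,m)=(4,4)$ or $(5,6)$;
\item[(iii)] $n\ge6$, $m=2n-4$, and $X_K$ contains an integral curve $C$ that spans $\p K$ and satisfies $h^0(\widetilde C,\cQ)=n$.
\end{itemize}
\end{itemize}
In cases \textup{(ii)} and \textup{(iii)}, the resonance consists of $N_n$ disjoint lines. In case \textup{(iii)}, we have $\dim X_K=1$, the curve $C$ is unique, and its geometric genus $g$ and degree $\delta$ satisfy
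\[
n-3\le g\le2n-4,\qquad 3n-8\le\delta\le4n-10 .
\]
Moreover, $g=2n-4$ if and only if $\cQ|_{\widetilde C}$ has canonical determinant. All four bounds are attained for every $n\ge6$.
\end{thm}

\begin{proof}
Clearly (b) implies (a). Assume (a). If $d\ge1$, then Proposition \ref{prop:set} gives (i); the two surfaces are described in \cite[Propositions 7.2 and 7.5]{AS}. If $d=0$, then $(V,K)$ is realizable by Lemma \ref{lem:finite}, and Proposition \ref{prop:curve} gives (ii) or (iii).

Assume (c). In cases (i) and (ii), the section $X_K$ is positive-dimensional. It is transversal by the self-duality of $\gr_2(\CC^4)$ and $\gr_2(\CC^5)$, see \cite[Proposition 2.24]{DK} and \cite[Theorem 7.1]{AS}. So (b) follows from Theorem \ref{thm:AS} and Proposition \ref{prop:curve}. In case (iii), no non-zero $a\in W$ vanishes on $C$, because $\dim K_a\le n-2<m$. Hence $W\cong H^0(\widetilde C,\cQ)$, and Proposition \ref{prop:curve} gives (b).

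Now assume (iii), and let $H=\det\cQ|_{\widetilde C}$. Then $h^0(H)\ge m$. Proposition \ref{prop:degree} gives $\dim X_K=1$ and $\delta\le4n-10=2m-2$.

If $H$ is special, equality holds in Clifford's theorem. Since $|H|$ is birational, $H$ is canonical, $g=m$ and $\delta=4n-10$. If $H$ is not special, then $\delta\ge g+m-1$, so $g\le m-1$. Riemann--Roch then gives
\[
n=h^0(\widetilde C,\cQ)\ge\delta+2-2g\ge m+1-g .
\]
Hence $g\ge n-3$ and $\delta\ge3n-8$. Since $2(3n-8)>4n-10$, Proposition \ref{prop:degree} also shows that $C$ is unique.

For the lower bounds, take $(B,E)$ as in Proposition \ref{prop:existence}. The curve $C$ is the image of $B$, so $g\le n-3$ and $\delta\le\deg E=3n-8$.

For the upper bounds, take a $K3$ surface of genus $2n-4$ and Picard rank one, and restrict its rank-two Lazarsfeld--Mukai bundle to a general hyperplane section. The restriction has $n$ sections and canonical determinant, and it is transversal with $d=0$; see \cite[Section 4]{AFRW} and \cite[Proposition 5.4]{AS}. Since $m=2n-4$, its determinant map is surjective. So $C$ is a canonical curve of genus $2n-4$.
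\end{proof}

\section{Generic sections and low-dimensional Grassmannians}\label{sec:generic}

\subsection{Generic sections}
The following is the full answer to Question \ref{q2}.

\begin{thm}\label{thm:generic}
Let $K\subseteq\we V$ be a general subspace of dimension $m$.
\begin{itemize}
\item[(i)] The pair $(V,K)$ is realizable if and only if $m=0$ or $m\ge\binom{n-2}2+2$.
\item[(ii)] The variety $\R(V,K)$ is the resonance of a vector bundle if and only if $m\le n-2$, or $m\ge2n-3$, or $(n,m)$ belongs to the list \eqref{eq:five}.
\end{itemize}
\end{thm}

\begin{proof}
The pair $(V,0)$ is realized by $\cO_{\p^1}(n-1)\oplus\cO_{\p^1}(-1)$. For a general $K\neq 0$, the section $X_K$ is transversal of dimension $m-1-\binom{n-2}2$, and empty if this number is negative. So (i) follows from Theorem \ref{thm:AS} and Proposition \ref{prop:curve}.

If $m\le n-2$, then \eqref{eq:Ka} gives $\R(V,K)=\p W=\R(V,0)$. If $m\ge2n-3$, then $\R(V,K)$ is empty, as is the resonance of $\cQ$ on $\G^\perp$. In the remaining range $n-1\le m\le2n-4$, the resonance is non-empty of dimension at most $d+1\le n-2$. By Theorem \ref{thm:main} and (i), it comes from a vector bundle exactly when
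\[
\binom{n-2}2+2\le m\le2n-4 .
\]
The solutions are the five pairs \eqref{eq:five}.
\end{proof}

\subsection{Fourteen lines in $\p^5$}
For the first four pairs in \eqref{eq:five}, every transversal section comes from a vector bundle. For the fifth pair this is false.

\begin{exmp}\label{ex:hexagon}
Let $V$ have basis $(e_i)_{i\in\mathbb Z/6}$, and let
\[
K_0=\langle e_i\wedge e_{i+1}:\ i\in\mathbb Z/6\rangle .
\]
Represent a point of $\G$ by a $2\times6$ matrix of rank two, with columns $c_i$. It lies in $\G_{K_0}$ if and only if $c_i\wedge c_{i+1}=0$ for all $i$. Since the rank is two, this forces two non-adjacent columns to vanish. So the components of $\G_{K_0}$ are:
\begin{itemize}
\item[-] two planes, where $c_i=c_{i+2}=c_{i+4}=0$;
\item[-] six planes, where $c_i=c_{i+2}=0$ and $c_{i+3},c_{i+4},c_{i+5}$ span a line;
\item[-] three quadric surfaces, where $c_i=c_{i+3}=0$ and $c_{i+1}\wedge c_{i+2}=c_{i+4}\wedge c_{i+5}=0$.
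\end{itemize}
They have the expected dimension, and their degrees add up to $2+6+6=14=N_6$. By B\'ezout's theorem, $\G_{K_0}$ is generically reduced.

Let $K$ be spanned by $K_0$ and two general elements of $\we V$. Then $\G_K$ is transversal, and $\R(V,K)$ consists of fourteen disjoint lines in $\p^5$.

On the other hand, $X_K$ contains the six lines $\p\langle e_{i-1}\wedge e_i,\,e_i\wedge e_{i+1}\rangle$, which form a hexagon. So $X_K$ is not transversal. By Proposition \ref{prop:degree}, any other integral curve in $X_K$ has degree at most $8$. Theorem \ref{thm:main} requires a curve of degree at least $10$. Hence $\R(V,K)$ is not the resonance of any vector bundle on any smooth projective variety.
\end{exmp}

\end{document}
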